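# A one-lemma proof of the two-sided estimates for time-fractional diffusion kernels on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara recently proved global two-sided estimates for the two fundamental kernels of the time-fractional heat equation on $\mathbb H^n$. We give a short proof of the full result from the same classical inputs. In logarithmic time, the phase $\varphi$ of the subordination integral satisfies $\varphi\le\varphi''\le(1-\alpha)^{-2}\varphi$. A fixed fraction of the integral therefore comes from the interval on which the phase is within $1$ of its minimum. All three regimes follow directly, for both kernels and in all dimensions.

## 1. Introduction

Fix $n\ge2$ and $0<\alpha<1$. Let $\Delta$ be the Laplace–Beltrami operator on the hyperbolic space $\mathbb H^n$ of curvature $-1$, and let $p_s(r)$ be the kernel of $e^{s\Delta}$ at geodesic distance $r$. The Caputo equation $\partial_t^\alpha u-\Delta u=f$ has two fundamental kernels:

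- the homogeneous kernel $K_0(t,r)=Z_{\mathbb H}(t,r)$, which is the kernel of $E_{\alpha,1}(t^\alpha\Delta)$;
- the Duhamel kernel $K_1(t,r)=Y_{\mathbb H}(t,r)$, which is the kernel of $t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha\Delta)$.

Here $E_{\alpha,\beta}(z)=\sum_{i\ge0}z^i/\Gamma(\alpha i+\beta)$ is the Mittag-Leffler function. Throughout, $j\in\{0,1\}$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $(\alpha,n)$ unless stated otherwise.

### The theorem

Put
$$
\rho=\frac{n-1}2,\qquad k=\frac{n-3}2,\qquad q=\frac1{1-\alpha},\qquad 
\kappa=\frac{\alpha-\frac12}{1-\alpha}=\frac q2-1,\qquad b=\frac{\alpha^{q-1}}q,
$$
and define the profiles
$$
F_j(\Omega)=\int_0^\infty \nu^{j-n/2}(1+\nu)^\kappa e^{-\Omega/(4\nu)-b\nu^q}\,d\nu,
\qquad
G_j(r)=\int_0^\infty s^jp_s(r)\,ds .
$$
In [V], the functions $F_0,F_1,G_0,G_1$ are called $F_{\alpha,n},F^Y_{\alpha,n},G_{\mathbb H},G^{(2)}_{\mathbb H}$. For $\theta>0$, let $y_\theta$ be the minimizer, and $J_\alpha(\theta)$ the minimum, of the strictly convex function
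$$
h_\theta(y)=\rho^2y+\frac1{4y}+b\,\theta^{q-1}y^q,\qquad y>0 .
$$

**Theorem** (Vergara [V]). *Let $t,r>0$ and $j\in\{0,1\}$.*

**(L)** *If $t\le1$ and $r\le1$, then*
$$K_j(t,r)\asymp t^{\,j(\alpha-1)-n\alpha/2}\,F_j(r^2/t^\alpha).$$

**(I)** *If $t\ge1$ and $r\le t^\alpha$, then*
$$K_j(t,r)\asymp t^{-\alpha-j}\,G_j(r).$$

**(E)** *If $r\ge1$, then, with $y=y_{r/t}$,*
$$
K_j(t,r)\asymp t^{-\alpha}\Big(\frac{ry}t\Big)^{j}\Big(\frac{1+y}y\Big)^{k}\Big(1+\frac{ry}{t^\alpha}\Big)^{\kappa}e^{-r(\rho+J_\alpha(r/t))}.
$$

These local, interior and exterior regions cover all $t,r>0$. The cases $j=0$ and $j=1$ are the two global theorems of [V], where (E) is stated for $r\ge\max\{1,t^\alpha\}$.

Two further assertions of [V] are immediate from the Theorem. First, (E) gives $Y_{\mathbb H}\asymp(ry_{r/t}/t)\,Z_{\mathbb H}$ in the exterior region. Second, the formulas match on the interfaces: each region contains its interfaces, and two expressions comparable to $K_j$ are comparable to each other.

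### Previous work

On $\mathbb R^n$, both kernels were estimated by Eidelman and Kochubei [EK], and exact asymptotics of the homogeneous kernel are given by Deng and Schilling [DS]. Chen, Kim, Kumagai and Wang [CKKW1, CKKW2] proved two-sided bounds on volume-doubling spaces, a class that excludes $\mathbb H^n$. Graczyk and Stós [GS] estimated space-fractional kernels on noncompact symmetric spaces by subordination.

The only earlier proof of the Theorem that I know is Vergara's. It reduces the kernels to one-dimensional integrals, as we do in Section 2, and then treats each region by its own method.

- In the local region, a tail bound is compared with a lower bound in three cases, using an auxiliary threshold that is enlarged several times.
- In the interior region, the size of $G_j$ is computed first. A truncated integral is then bounded from below, case by case in $n$ and $r$.
- In the exterior region, the phase is normalized to a one-parameter family, whose uniform coercivity is checked in three zones.

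Together with the profile estimates and the matching computations, this takes twenty-one lemmas and propositions [V, Sections 3–4].

### What is new

The contribution of this paper is the proof. One elementary lemma replaces all three methods. It locates the mass of an integral without evaluating the integral, so (L) and (I) need no information about the size of $F_j$ or $G_j$. Each follows by checking one inequality and deleting a factor from the integrand. Estimate (E) follows by evaluating the integrand at one point. No region is subdivided, and no dimension is treated separately.

The same lemma also gives the explicit sizes of $F_j$ and $G_j$ found in [V] (Section 5). No result of [V] is used.

The lemma is a weighted form of a familiar principle: for convex $\varphi$ with minimum $0$, the integral $\int e^{-\varphi}$ is comparable to the length of $\{\varphi\le1\}$. This principle is used, for instance, for Szegő kernels in [HNW] and [GH, Section 4.2]. Taking a logarithmic variable in a sum of powers is the standard device of geometric programming.

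## 2. The classical inputs

We use the same two published results as [V].

**The heat kernel.** Davies and Mandouvalos [DM, Theorem 3.1] proved that, for all $s,r>0$,
$$
p_s(r)\asymp s^{-n/2}e^{-r^2/(4s)}H_r(s),\qquad 
H_r(s):=(1+r)e^{-\rho r}(1+r+s)^ke^{-\rho^2s}. \tag{1}
$$

**The Wright function.** Consider the entire function
$$M(z)=\sum_{i\ge0}\frac{(-z)^i}{i!\,\Gamma(1-\alpha-\alpha i)}.$$
By [MMP, (4.7) and (4.3)],
$$
\int_0^\infty e^{-\lambda z}M(z)\,dz=E_{\alpha,1}(-\lambda)\quad(\lambda\ge0),
\qquad M(z)\sim A_\alpha z^\kappa e^{-bz^q}\quad(z\to\infty), \tag{2}
$$
with $A_\alpha>0$. Moreover, $M>0$ on $[0,\infty)$. Indeed, $M(0)=1/\Gamma(1-\alpha)$, and $\alpha x^{-\alpha-1}M(x^{-\alpha})$ is the one-sided stable density [MMP, (4.1)], which is positive for $x>0$ [Z]. Hence
$$
M(z)\asymp\mu(z):=(1+z)^\kappa e^{-bz^q},\qquad z\ge0. \tag{3}
$$

**The integral to be estimated.** Differentiating the Laplace transform in (2), and using $\alpha E_{\alpha,1}'=E_{\alpha,\alpha}$, gives
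$$\alpha\int_0^\infty ze^{-\lambda z}M(z)\,dz=E_{\alpha,\alpha}(-\lambda).$$
Write $T=t^\alpha$. By the spectral theorem we may put $\lambda=-T\Delta$ in both Laplace transforms. Substituting $s=Tz$ yields the standard subordination formulas
$$
K_j(t,r)=\alpha^jt^{-\alpha-j}\int_0^\infty s^jp_s(r)M(s/T)\,ds .
$$
By (1) and (3),
$$
K_j(t,r)\asymp t^{-\alpha-j}I_j,\qquad 
I_j:=\int_0^\infty s^{j-n/2}e^{-r^2/(4s)}\,H_r(s)\,\mu(s/T)\,ds. \tag{4}
$$

## 3. The lemma

**Lemma.** *Let $f=ae^{-\Phi}$ on $(0,\infty)$, where $a$ is a positive $C^1$ function with $|sa'(s)|\le Na(s)$, and*
$$
\Phi(s)=\frac{c_1}s+c_2s+c_3s^q,\qquad c_1>0,\quad c_2,c_3\ge0,\quad c_2+c_3>0 .
$$
*Let $\sigma$ be the minimizer of $\Phi$ and put $\Lambda=\Phi(\sigma)$. Call $W=\{s:\Phi(s)\le\Lambda+1\}$ the window. Then:*

**(a)** *$\displaystyle\int_0^\infty f\,ds\asymp\int_Wf\,ds$, with constants depending only on $N$.*

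**(b)** *If $\Lambda\ge\varepsilon>0$, then $\displaystyle\int_0^\infty f\,ds\asymp\frac{\sigma f(\sigma)}{\sqrt\Lambda}$, with constants depending only on $N,q,\varepsilon$.*

*Proof.* Substitute $s=\sigma e^u$. Then $f(s)\,ds=\psi(u)\,du$, where
$$
\psi=ge^{-\varphi},\qquad g(u)=sa(s),\qquad \varphi(u)=\Phi(s).
$$
The function $\varphi$ is a combination of $e^{-u}$, $e^u$ and $e^{qu}$ with nonnegative coefficients, and $q>1$. Therefore
$$
\varphi\le\varphi''\le q^2\varphi,\qquad\text{and also}\qquad |(\log g)'|\le N+1. \tag{5}
$$
We have $\varphi(0)=\Lambda$ and $\varphi'(0)=0$. The window becomes an interval $[u_-,u_+]$, with $u_-<0<u_+$ and $\varphi(u_\pm)=\Lambda+1$.

(a) Let $\delta=\min\{1,u_+\}$. Convexity gives $\varphi'(u_+)\ge1/u_+\ge1/\delta-1$. To the right of $u_+$ we have $\varphi''\ge\varphi\ge1$. So, for $v\ge0$,
$$
\frac{\psi(u_++v)}{\psi(u_+)}
\le\exp\Big((N+2)v-\frac{v^2}2-\frac v\delta\Big)
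\le e^{(N+2)^2/2}\,e^{-v/\delta}.
$$
On $[u_+-\delta,u_+]$ we have $\varphi\le\varphi(u_+)$, and hence $\psi\ge e^{-N-1}\psi(u_+)$. Thus
$$
\int_{u_+}^\infty\psi\,du\lesssim\delta\,\psi(u_+)\lesssim\int_0^{u_+}\psi\,du .
$$
Since (5) is invariant under $u\mapsto-u$, the same argument bounds the left tail by a constant times $\int_{u_-}^0\psi\,du$.

(b) Taylor's formula gives $1=\frac12\varphi''(\xi_\pm)u_\pm^2$ for some $\xi_\pm\in[u_-,u_+]$. By (5), $\Lambda\le\varphi''(\xi_\pm)\le q^2(\Lambda+1)$. Since $\Lambda\ge\varepsilon$, it follows that $|u_\pm|\asymp\Lambda^{-1/2}\lesssim1$. On $[u_-,u_+]$, therefore, both $\log g$ and $\varphi$ vary by a bounded amount, so $\psi\asymp\psi(0)=\sigma f(\sigma)$. Now apply (a). ∎

Part (a) lets us delete a bounded factor that is not small on the window:
$$
\text{if } 0\le w\lesssim1\text{ on }(0,\infty)\text{ and } w\gtrsim1\text{ on }W,\text{ then}\quad\int_0^\infty wf\,ds\asymp\int_0^\infty f\,ds. \tag{6}
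$$

Every amplitude $a$ below is, up to a factor independent of $s$, a product of some of
$$s^{j-n/2},\qquad(1+r+s)^k,\qquad(1+s/T)^\kappa.$$
Since $|s\,\partial_s\log(c+s)^\beta|\le|\beta|$ for every $c\ge0$, the Lemma always applies with $N=n+|\kappa|$, whatever $t$ and $r$ are.

## 4. Proof of the Theorem

In the integral (4), we delete $H_r$ to obtain (L), delete $\mu$ to obtain (I), and keep both to obtain (E).

**Proof of (L).** Here $T\le1$ and $r\le1$. Take
$$
f(s)=s^{j-n/2}e^{-r^2/(4s)}\mu(s/T),\qquad 
w(s)=H_r(s)\asymp(1+s)^ke^{-\rho^2s}\lesssim1 .
$$
The phase of $f$ is $\Phi(s)=r^2/(4s)+b(s/T)^q$. For $s\in W$,
$$
b(s/T)^q\le\Lambda+1\le\Phi(T)+1\le\frac1{4T}+b+1\le\frac{b+2}{T^q}.
$$
So $s^q\le1+2/b$ on $W$, and hence $w\gtrsim1$ there. By (6) and the substitution $s=T\nu$,
$$
I_j\asymp\int_0^\infty f\,ds=T^{\,j+1-n/2}F_j(r^2/T).
$$
With (4), this is (L).

**Proof of (I).** Here $T\ge1$ and $r\le T$. Take
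$$
f(s)=s^{j-n/2}e^{-r^2/(4s)}H_r(s)\asymp s^jp_s(r),\qquad w(s)=\mu(s/T)\lesssim1 .
$$
The phase of $f$ is $\Phi(s)=r^2/(4s)+\rho^2s$, whose minimum is $\Lambda=\rho r$. For $s\in W$,
$$
\rho^2s\le\rho r+1\le(\rho+1)T .
$$
So $s/T\lesssim1$ on $W$, and hence $w\gtrsim1$ there. By (6), $I_j\asymp\int_0^\infty f\,ds\asymp G_j(r)$. With (4), this is (I).

**Proof of (E).** Here $r\ge1$. Let $f$ be the whole integrand in (4). Its phase is
$$
\Phi(s)=\frac{r^2}{4s}+\rho^2s+b(s/T)^q .
$$
The first two terms show that $\Lambda\ge\rho r\ge\frac12$, so part (b) of the Lemma applies. The equation $\Phi'(\sigma)=0$ reads
$$\frac{r^2}{4\sigma}=\rho^2\sigma+qb(\sigma/T)^q .$$
Since $q>1$, it implies $r^2/(4\sigma)\le\Lambda\le r^2/(2\sigma)$. Hence $\Lambda^{-1/2}\asymp\sigma^{1/2}/r$, and (b) gives
$$
I_j\asymp\frac{\sigma^{3/2}f(\sigma)}r
=\frac{1+r}r\,\sigma^j\Big(\frac{1+r+\sigma}\sigma\Big)^k\Big(1+\frac\sigma T\Big)^\kappa e^{-\rho r-\Lambda}. \tag{7}
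$$
Because $\alpha q=q-1$, we have $\Phi(ry)=r\,h_{r/t}(y)$ for all $y>0$. Thus $\sigma=ry_{r/t}$ and $\Lambda=rJ_\alpha(r/t)$. Finally, $1+r\asymp r$ and $1+r+\sigma\asymp r(1+y_{r/t})$. With these substitutions, (7) and (4) give (E). ∎

## 5. The explicit size of the profiles

The proof above did not need the size of $F_j$ or $G_j$. For completeness, we also recover the four profile estimates of [V]. Put
$$D_\alpha=(2-\alpha)\,4^{-1/(2-\alpha)}\alpha^{\alpha/(2-\alpha)}.$$

**Corollary.** *For $0<r\le1$,*
$$
G_j(r)\asymp F_j(r^2)\asymp
\begin{cases}
1,&n<2j+2,\\
1+|\log r|,&n=2j+2,\\
r^{2j+2-n},&n>2j+2.
\end{cases}
$$
*For $r\ge1$ and $\Omega\ge1$,*
$$
G_j(r)\asymp r^je^{-(n-1)r},\qquad
F_j(\Omega)\asymp\Omega^{-\frac{(n-2j)(1-\alpha)}{2(2-\alpha)}}\exp\big(-D_\alpha\Omega^{1/(2-\alpha)}\big).
$$

*Proof.* Write $\gamma=j+1-n/2$.

Let $r\le1$. Comparing (L) and (I) at $t=1$ gives $G_j(r)\asymp F_j(r^2)$. Split the integral defining $F_j(r^2)$ at $\nu=r^2$ and $\nu=1$, and rescale the first piece by $r^2$. Since $\mu(\nu)\asymp1$ for $\nu\le1$, and $e^{-r^2/(4\nu)}\asymp1$ for $\nu\ge r^2$, we get
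$$
F_j(r^2)\asymp r^{2\gamma}+\int_{r^2}^1\nu^{\gamma-1}\,d\nu+1 .
$$
The three cases are $\gamma>0$, $\gamma=0$ and $\gamma<0$.

Let $r\ge1$. Apply (b) to the function $f$ from the proof of (I), for which $\sigma=r/(2\rho)$ and $\Lambda=\rho r\ge\frac12$. This gives
$$
G_j(r)\asymp r^{\gamma+1+k-1/2}e^{-2\rho r}=r^je^{-(n-1)r}.
$$

Let $\Omega\ge1$. The phase $\Omega/(4\nu)+b\nu^q$ in the definition of $F_j(\Omega)$ has minimizer and minimum
$$
\sigma=\Big(\frac\Omega{4qb}\Big)^{\frac{1-\alpha}{2-\alpha}}\gtrsim1,\qquad
\Lambda=(q+1)b\,\sigma^q=D_\alpha\Omega^{1/(2-\alpha)}\ge D_\alpha .
$$
By (b) and the identity $\kappa=q/2-1$,
$$
F_j(\Omega)\asymp\sigma^{\gamma+\kappa-q/2}e^{-\Lambda}=\sigma^{j-n/2}e^{-\Lambda},
$$
which is the stated estimate. ∎
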